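\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\small

\title{\bf Dimension-free slicing and Busemann--Petty inequalities for the surface area and the intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
We prove that every convex body $K$ in $\R^n$, $n\gr 3$, satisfies
$$S(K)\ls C\,S(K)^{\frac{1}{n-1}}\max_{\xi\in S^{n-1}}S(K\cap\xi^{\perp}),$$
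where $S$ is surface area and $C$ is an absolute constant. We also show that the isomorphic Busemann--Petty problem for the surface area has an affirmative answer, with an absolute constant. This settles two questions of Brazitikos and Liakopoulos. Both results are obtained for all intrinsic volumes and for sections of every codimension. As a consequence, we find the optimal power of the ratio of volume radius to inradius that must be inserted in Koldobsky's slicing inequality for the surface area, or for any other quermassintegral, in order to make it true.
\end{abstract}

\section{Introduction}

This article is concerned with the extent to which the surface area $S(K)$ of a convex body $K$ in $\R^n$ is controlled by the surface areas of its central sections. Koldobsky asked whether
\begin{equation}\label{eq:kold}S(K)\ls\alpha_n|K|^{\frac1n}\max_{\xi\in S^{n-1}}S(K\cap\xi^{\perp})\end{equation}
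for all centrally symmetric $K$, where $|\cdot|$ stands for volume. The main theorem of Brazitikos and Liakopoulos \cite{BL} says that no finite $\alpha_n$ will do. They proved two substitutes. First, \eqref{eq:kold} holds for centered bodies with $\alpha_n$ replaced by $CL_K\,t(K)$, where $L_K$ is the isotropic constant,
$$t(K)=\left(\frac{|K|}{|r(K)B_2^n|}\right)^{\frac1n}$$
and $r(K)$ is the inradius. Second,
\begin{equation}\label{eq:BL}S(K)\ls A_nS(K)^{\frac1{n-1}}\max_{\xi\in S^{n-1}}S(K\cap\xi^{\perp})\end{equation}
with a constant $A_n$ that depends on $n$. They asked for the best order of $A_n$. They also asked whether the inequalities $S(K\cap\xi^{\perp})\ls S(D\cap\xi^{\perp})$, $\xi\in S^{n-1}$, imply $S(K)\ls\beta_nS(D)$ for some $\beta_n$, possibly independent of $n$. We answer both questions, and we determine the exact power of $t(K)$ by which \eqref{eq:kold} can fail.

\smallskip

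{\it Earlier work on volume and on surface area.} For volume, the analogue of \eqref{eq:BL} with an absolute constant is Bourgain's slicing problem. It is equivalent to the isomorphic Busemann--Petty problem of Milman and Pajor \cite{MP}, and it was solved by Klartag and Lehec \cite{KL} with the help of a bound of Guan. We use their theorem below.

For surface area, K\"onig and Koldobsky \cite{KK} showed that one cannot take $\beta_n=1$ if $n\gr14$. In \cite{BL}, inequality \eqref{eq:BL} is proved for ellipsoids with an absolute constant, and is transferred to other bodies by John's theorem. Liakopoulos \cite{Li} gave a direct proof for centered bodies, which covers all quermassintegrals and all codimensions, with constants that depend on the dimension. See also the survey \cite[Section~6]{GKZ}. We know of no earlier dimension-free estimate for general bodies in either problem.

\smallskip

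{\it Main results.} We work with the intrinsic volumes $V_j$, which do not depend on the ambient space. Recall that $S(K)=2V_{n-1}(K)$ and $S(K\cap\xi^{\perp})=2V_{n-2}(K\cap\xi^{\perp})$. In all statements $C>0$ is an absolute constant.

\begin{theorem}\label{th:slicing}Let $K$ be a convex body in $\R^n$ and let $1\ls k<j\ls n-1$. Then,
$$V_j(K)^{\frac{j-k}{j}}\ls C^k\max_{H\in G_{n,n-k}}V_{j-k}(K\cap H).$$
In particular, \eqref{eq:BL} holds for all $n\gr3$ with an absolute constant in place of $A_n$.
\end{theorem}

For $k=1$ and $K=B_2^n$ the two sides are of the same order. Nothing is assumed about the position of the origin, in contrast with the case $j=n$ of volume. Theorem~\ref{th:slicing} leads to a sharp quantitative form of the negative results of \cite{BL}, for all the quermassintegrals $W_m$.

\begin{theorem}\label{th:t}Let $K$ be a convex body in $\R^n$ and let $m,k\gr1$ with $m+k\ls n-1$. Then,
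$$W_m(K)\ls C^k\,t(K)^{\frac{mk}{n-m}}\,|K|^{\frac kn}\max_{H\in G_{n,n-k}}W_m(K\cap H).$$
The exponent $\frac{mk}{n-m}$ cannot be lowered, even if $K$ is assumed centrally symmetric and $C$ is allowed to depend on $n$.
\end{theorem}

The corresponding factor in \cite[Theorem~5.1]{BL} is $t(K)^m$. In the case of \eqref{eq:kold} we replace $t(K)$ by $t(K)^{1/(n-1)}$. Thus, Koldobsky's inequality is true with an absolute constant whenever $t(K)\ls e^n$.

Our last result solves the isomorphic Busemann--Petty problem for all intrinsic volumes.

\begin{theorem}\label{th:BP}Let $1\ls k<j\ls n$. Let $K$ be a centrally symmetric convex body in $\R^n$ and let $D$ be a convex body with $0\in{\rm int}(D)$. If $V_{j-k}(K\cap H)\ls V_{j-k}(D\cap H)$ for all $H\in G_{n,n-k}$, then
$$V_j(K)^{\frac{j-k}{j}}\ls C^k\,V_j(D)^{\frac{j-k}{j}}.$$
Moreover, if $n\gr3$, $K$ is only assumed centered and $S(K\cap\xi^{\perp})\ls S(D\cap\xi^{\perp})$ for all $\xi\in S^{n-1}$, then $S(K)\ls C\,S(D)$.
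\end{theorem}

The model for the proofs is the treatment of volume by Hensley \cite{He} and by Milman and Pajor \cite{MP}, where sections are read off from the inertia matrix. In Section~3 we show that, for $V_j$, this role is played by the covariance matrix of a curvature measure together with an auxiliary norm. The main difficulty is to show that this matrix behaves as if the dimension were $j$, however large $n$ may be. We do this in Sections~4--6, by means of the log-concave measure associated with the Wills functional and a trace inequality that we derive from a computation of Chen and Klartag \cite{ChK}. The three theorems are proved in Sections~7 and~8.

\section{Notation and background information}

The Euclidean norm, unit ball and unit sphere of $\R^n$ are denoted by $\|\cdot\|_2$, $B_2^n$ and $S^{n-1}$. We set $\omega_n=|B_2^n|$ and write $\sigma$ for the uniform probability measure on the sphere, $G_{n,r}$ for the set of $r$-dimensional subspaces, $P_F$ for the orthogonal projection onto $F$, and $I$ for the identity matrix. A convex body is a compact convex set with interior points. It is centrally symmetric if $K=-K$, and centered if its barycenter is $0$. The values of the absolute constants $c,C>0$ vary from one occurrence to the next, and $a\approx b$ means $ca\ls b\ls Ca$.

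The intrinsic volumes of a compact convex set $T\subset\R^n$ are defined by Steiner's formula $|T+tB_2^n|=\sum_{r=0}^n\omega_{n-r}V_r(T)t^{n-r}$, with $V_r(\emptyset)=0$. The quermassintegrals are
\begin{equation}\label{eq:WV}W_m(T)=\omega_m\binom nm^{-1}V_{n-m}(T);\end{equation}
for $K\cap H$ they are computed in $H$. Each $V_r$ is monotone, and for $r\gr1$ the functional $V_r^{1/r}$ is concave with respect to Minkowski combinations. The Aleksandrov--Fenchel inequality implies (see \cite{Mc}) that for every convex body $K$
\begin{equation}\label{eq:AF}r\mapsto rV_r(K)/V_{r-1}(K)\quad\hbox{is non-increasing on }\{1,\ldots,n\}.\end{equation}
For $r\ls n-1$, the curvature measure $\Phi_r(T,\cdot)$ is a positive Borel measure on $T$ with total mass $V_r(T)$. Its restriction to an open set $O$ depends only on $T\cap O$. Hence, if $O$ is open and convex,
\begin{equation}\label{eq:local}\Phi_r(T,O)\ls V_r(T\cap\overline O).\end{equation}
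These facts can be found in \cite[Chapters~4, 5 and~7]{Sch}.

We write $g$ for a standard Gaussian vector in $\R^n$, and $\Gamma_r$ for an $r\times n$ matrix whose rows are independent copies of $g$. Let $d_r\approx\sqrt r$ be the mean Euclidean norm of a standard Gaussian vector in $\R^r$, with $d_0=0$, and let $\kappa_r=d_1\cdots d_r$. The Gaussian form of Kubota's formula, due to Tsirelson \cite{Ts}, is
\begin{equation}\label{eq:tsirelson}\E|\Gamma_rT|=\kappa_rV_r(T).\end{equation}
Since $d_r-d_{r-1}\gr\frac12\E\big[g_r^2(g_1^2+\cdots+g_r^2)^{-1/2}\big]=d_r/(2r)$, we have
\begin{equation}\label{eq:d}d_j-d_l\gr c\,(j-l)/\sqrt j\quad(0\ls l\ls j),\qquad\hbox{and also}\qquad\kappa_{j-1}\gr(c\sqrt j)^j.\end{equation}
If $N$ is a seminorm and $\eta$ is a centered Gaussian vector, then $\E N(\eta)$ is monotone in the covariance matrix of $\eta$. By Borell's lemma and a theorem of Lata\l a \cite{La},
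\begin{equation}\label{eq:moments}\exp\big(\E\log N(\eta)\big)\approx\E N(\eta)\approx\big(\E N(\eta)^2\big)^{1/2}.\end{equation}

Every bounded probability density $q$ on $\R$ satisfies $\|q\|_\infty^2\Var(q)\gr\frac1{12}$. If $q$ is log-concave with mean $b$, then (see \cite{Fr1}, \cite{Fr2})
\begin{equation}\label{eq:1d}\|q\|_\infty^2\Var(q)\ls1\qquad\hbox{and}\qquad\|q\|_\infty\ls e\,q(b).\end{equation}
The slicing theorem \cite{KL}, in its equivalent form for measures (see \cite[Chapter~2]{BGVV}), states that every log-concave probability density $q$ on $\R^d$ satisfies
\begin{equation}\label{eq:KL}\|q\|_\infty\,(\det\Cov(q))^{1/2}\ls C^d.\end{equation}
Finally, Busemann's intersection inequality \cite{Bu} bounds $\int_{S^{j-1}}|T\cap\theta^{\perp}|^jd\sigma(\theta)$ by $\omega_{j-1}^j\omega_j^{1-j}|T|^{j-1}$ for a convex body $T$ in $\R^j$ with $0\in{\rm int}(T)$. Applying it to the centered translate and using \eqref{eq:1d}, we get for every convex body $T$ in $\R^j$, $j\gr 2$,
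\begin{equation}\label{eq:busemann}\int_{S^{j-1}}\max_{t\in\R}|T\cap(\theta^{\perp}+t\theta)|^j\,d\sigma(\theta)\ls C^j|T|^{j-1}.\end{equation}

\section{Parallel sections and curvature measures}

Fix $2\ls j\ls n$ and a convex body $K$ in $\R^n$. For $\xi\neq0$ and a point or closed interval $J$ in $\R$, let $K(\xi,J)=\{x\in K:\langle x,\xi\rangle\in J\}$. We define
$$s=\frac{V_j(K)}{V_{j-1}(K)},\qquad a(\xi)=\frac1{V_j(K)}\int_{\R}V_{j-1}(K(\xi,t))\,dt,\qquad f(\xi)=\frac{V_j(K)}{\max_tV_{j-1}(K(\xi,t))},$$
and $a(0)=0$. We add the subscript $K$ when two bodies are involved. Our aim is to estimate $f$.

Consider the pairs $(\Gamma,y)$, where $\Gamma$ is a $(j-1)\times n$ matrix and $y\in\Gamma K$. Let ${\mathbb Q}$ be the probability measure on these pairs which is proportional to the product of Gaussian and Lebesgue measure. Let $\Delta(\xi)$ be the interval onto which $\langle\cdot,\xi\rangle$ maps the fibre $K\cap\Gamma^{-1}(y)$. This interval meets $J$ if and only if $y\in\Gamma K(\xi,J)$. So, \eqref{eq:tsirelson} gives the Crofton-type formulas
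\begin{equation}\label{eq:crofton}{\mathbb Q}\big(\Delta(\xi)\cap J\neq\emptyset\big)=\frac{V_{j-1}(K(\xi,J))}{V_{j-1}(K)},\qquad\E_{\mathbb Q}|\Delta(\xi)|=s\,a(\xi).\end{equation}
Also, if $g$ is the first row of $\Gamma_j$ and $\Gamma_{j-1}$ consists of the other rows, then the section of $\Gamma_jK$ by $\{y_1=t\}$ is a copy of $\Gamma_{j-1}K(g,t)$. Therefore,
\begin{equation}\label{eq:conditional}\E\big[\,|\Gamma_jK|\;\big|\;g\big]=\kappa_{j-1}V_j(K)a(g),\qquad\E\Big[\max_t|\Gamma_jK\cap\{y_1=t\}|\;\Big|\;g\Big]\gr\frac{\kappa_{j-1}V_j(K)}{f(g)}.\end{equation}

\begin{lemma}\label{lem:a}The function $a$ is a norm, $a(\xi)\ls\|\xi\|_2$ and $\E a(g)=d_j\ls\sqrt j$. If $F$ is a subspace of codimension $l\ls j-1$, then $\E a(P_Fg)\gr c(j-l)/\sqrt j$.
\end{lemma}

\begin{proof}The width $|\Delta(\xi)|$ is a seminorm in $\xi$, so $a$ is a seminorm by \eqref{eq:crofton}. It is clearly positive for $\xi\neq0$. Let $\|\xi\|_2=1$. By Fubini's theorem and Steiner's formula in $\xi^{\perp}$, the coefficient of $t^{n-j}$ in $|K+t(B_2^n\cap\xi^{\perp})|$ is $\omega_{n-j}V_j(K)a(\xi)$. Since mixed volumes are monotone, it is at most the corresponding coefficient $\omega_{n-j}V_j(K)$ of $|K+tB_2^n|$. Hence $a(\xi)\ls1$.

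Taking expectations in \eqref{eq:conditional} we get $\E a(g)=\kappa_j/\kappa_{j-1}=d_j$. Finally, $\E a(P_Fg)\gr\E a(g)-\E\|P_{F^{\perp}}g\|_2=d_j-d_l$, and we use \eqref{eq:d}.
\end{proof}

The next result is our substitute for Hensley's theorem. The freedom to pass to a subset $K'$ will be essential later.

\begin{proposition}\label{prop:hensley}Let $K'\subseteq K$ be a convex body with $V_{j-1}(K')\gr\frac1{32}V_{j-1}(K)$, and let $M$ be the covariance matrix of the probability measure $\Phi_{j-1}(K',\cdot)/V_{j-1}(K')$. Then, for all $\xi\neq0$,
$$a(\xi)f(\xi)\approx s\,a(\xi)+\langle M\xi,\xi\rangle^{1/2}.$$
\end{proposition}

\begin{proof}Set $\ell=s\,a(\xi)$ and
$$\phi(t)=\frac{V_{j-1}(K(\xi,[t-\ell,t+\ell]))}{3\ell\,V_{j-1}(K)}.$$
By \eqref{eq:crofton}, $\int\phi=(\E_{\mathbb Q}|\Delta(\xi)|+2\ell)/(3\ell)=1$. The concavity of $V_{j-1}^{1/(j-1)}$ shows that $\phi$ is log-concave. If $q$ is any probability density with $q\ls48\phi$, then
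$$\frac1{12\|q\|_\infty^2}\ls\Var(q)\ls48\Var(\phi)\ls\frac{48}{\|\phi\|_\infty^2}\ls\frac{48^3}{\|q\|_\infty^2},$$
so that $\|q\|_\infty^{-2}\approx\Var(q)\approx\Var(\phi)$. We apply this to two densities.

The first is $q_1(t)=V_{j-1}(K(\xi,t))/(\ell V_{j-1}(K))$. It satisfies $q_1\ls3\phi$ and $\|q_1\|_\infty^{-1}=a(\xi)f(\xi)$. The second is the density $q_2$ of $\langle Z,\xi\rangle+Y$, where $Z$ has the normalized curvature measure of $K'$ as its law, and $Y$ is independent of $Z$ and uniform on $[-\ell,\ell]$. By \eqref{eq:local},
$$q_2(t)=\frac{{\mathbb P}(|\langle Z,\xi\rangle-t|<\ell)}{2\ell}\ls\frac{V_{j-1}(K(\xi,[t-\ell,t+\ell]))}{2\ell\,V_{j-1}(K')}\ls48\phi(t).$$
It follows that $a(\xi)^2f(\xi)^2\approx\Var(\phi)\approx\Var(q_2)=\langle M\xi,\xi\rangle+\ell^2/3$.
\end{proof}

We shall also need a version of Busemann's inequality for $V_j$.

\begin{lemma}\label{lem:busemann}We have $\E\big[a(g)^{1-j}f(g)^{-j}\big]\ls(C/\sqrt j)^j\,V_j(K)^{-1}$.
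\end{lemma}

\begin{proof}Let $T=\Gamma_jK$ and $h=\max_t|T\cap\{y_1=t\}|$. Almost surely $T$ is a convex body in $\R^j$, and its law is rotation invariant. So, \eqref{eq:busemann} gives $\E[h^j|T|^{1-j}]\ls C^j$. By H\"older's inequality and \eqref{eq:conditional},
$$\E\big[h^j|T|^{1-j}\,\big|\,g\big]\gr\E[h\,|\,g]^j\;\E\big[\,|T|\,\big|\,g\big]^{1-j}\gr\kappa_{j-1}V_j(K)\,a(g)^{1-j}f(g)^{-j}.$$
We take expectations and use \eqref{eq:d}.
\end{proof}

\section{A trace inequality for log-concave measures}

The following inequality is an equality for Gaussian measures. This is the feature that will remove $n$ from our estimates.

\begin{theorem}\label{th:trace}Let $X$ be a random vector in $\R^n$ with density $e^{-\psi}$, where $\psi:\R^n\to\R$ is convex with Lipschitz gradient, and let $A=\Cov(X)$. Then,
$$\E\tr\big(I+2A^{1/2}\nabla^2\psi(X)A^{1/2}\big)^{-1}\gr\frac n3.$$
\end{theorem}

The computation that leads to \eqref{eq:CK} below is due to Chen and Klartag \cite[Section~3]{ChK}, who build on \cite{Kl}. At their last step they discard the non-negative term that involves $\nabla^2\psi$. We need this term, so we reproduce their argument.

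\begin{proof}Let $\psi_\varepsilon$ be the convolution of $\psi$ with a smooth even probability density supported in $\varepsilon B_2^n$. Then $\psi_\varepsilon\gr\psi$ and, as $\varepsilon\to0$, $\psi_\varepsilon\to\psi$ and $\nabla^2\psi_\varepsilon\to\nabla^2\psi$ almost everywhere. By dominated convergence it suffices to prove the inequality for the normalized restriction of $e^{-\psi_\varepsilon}$ to the open ball of radius $1/\varepsilon$. The left hand side is affinely invariant. So, we may assume that $\E X=0$, $A=I$, and that $X$ has density $e^{-\psi}$ on an open ellipsoid $\Omega\ni0$, where $\psi$ is convex and smooth in a neighborhood of $\overline\Omega$.

Under these assumptions there is a smooth convex function $\varphi:\R^n\to\R$ such that $d\nu=e^{-\varphi}dx$ is a probability measure, and $\nabla\varphi$ is a diffeomorphism onto $\Omega$ which pushes $\nu$ forward to the law of $X$ (see \cite{BB}, \cite{CEK}, \cite{Kl}). Moreover, the positive definite matrix $\tau=\nabla^2\varphi$ is bounded on $\R^n$, by \cite[Theorem~1.1]{Kl}. Set $U=(\nabla^2\psi)\circ\nabla\varphi$. Integration by parts, for bounded functions with bounded derivatives, gives
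\begin{equation}\label{eq:means}\int\tau\,d\nu=\int\nabla\varphi\otimes\nabla\varphi\,d\nu=I,\qquad\int\tr(\tau U)\,d\nu=\E\langle\nabla\psi(X),X\rangle\ls n.\end{equation}
The last inequality holds because $\int_\Omega{\rm div}(xe^{-\psi(x)})\,dx\gr0$ by the divergence theorem.

For a smooth function $h$ define
$$Lh=\tr(\tau^{-1}\nabla^2h)-\langle(\nabla\psi)\circ\nabla\varphi,\nabla h\rangle,\qquad Q(h)=\langle\tau^{-1}\nabla h,\nabla h\rangle.$$
Differentiating the equation $\log\det\tau=\psi\circ\nabla\varphi-\varphi$ once, we see that $Lh=e^{\varphi}{\rm div}(e^{-\varphi}\tau^{-1}\nabla h)$. Differentiating it twice, we get
$$L\tau=-\tau+\tau U\tau+R,\qquad\hbox{where}\quad R_{ab}=\tr(\tau^{-1}\partial_a\tau\,\tau^{-1}\partial_b\tau).$$
At a given point choose orthonormal coordinates in which $\tau={\rm diag}(t_1,\ldots,t_n)$. Since the third derivatives $\varphi_{abc}$ are symmetric in their indices,
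$$\tr(\tau R)=\sum_{a,b,c}\varphi_{abc}^2\frac{t_a^2+t_b^2+t_c^2}{3t_at_bt_c}\gr\sum_{a,b,c}\varphi_{abc}^2\frac{t_at_b+t_bt_c+t_ct_a}{3t_at_bt_c}=\sum_{a,b}Q(\tau_{ab}).$$
As $\frac12L\tr(\tau^2)=\tr(\tau L\tau)+\sum_{a,b}Q(\tau_{ab})$, it follows that
\begin{equation}\label{eq:pointwise}\tfrac12L\tr(\tau^2)+\tr(\tau^2)\gr\tr(\tau^3U)+2\sum_{a,b}Q(\tau_{ab}).\end{equation}

In order to integrate this, let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The function $\chi_r=\chi(\varphi/r)$ has compact support, and $L\chi_r=r^{-1}\chi'(\varphi/r)L\varphi+r^{-2}\chi''(\varphi/r)Q(\varphi)$. Note that $L\varphi$ is bounded. With $\theta(t)=\int_t^\infty|\chi''|$ we have
$$\frac1r\int|\chi''(\varphi/r)|\,Q(\varphi)\,d\nu=\int\theta(\varphi/r)\,L\varphi\,d\nu=O(1).$$
Hence $\int|L\chi_r|\,d\nu\to0$ as $r\to\infty$, and so $\int\chi_rL\tr(\tau^2)\,d\nu=\int\tr(\tau^2)L\chi_r\,d\nu\to0$. We multiply \eqref{eq:pointwise} by $\chi_r$, integrate and apply Fatou's lemma to get
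$$\int\tr(\tau^2)\,d\nu\gr\int\tr(\tau^3U)\,d\nu+2\sum_{a,b}\int Q(\tau_{ab})\,d\nu.$$
The Brascamp--Lieb inequality \cite{BrL} states that $\Var_\nu(h)\ls\int Q(h)\,d\nu$. Together with \eqref{eq:means}, it shows that the last sum is at least $\int\tr(\tau^2)\,d\nu-n$. Therefore,
\begin{equation}\label{eq:CK}\int\tr(\tau^2)\,d\nu+\int\tr(\tau^3U)\,d\nu\ls2n.\end{equation}

Now, $2\tau^2\ls\tau^3+\tau$ and $U\gr0$. From \eqref{eq:means} and \eqref{eq:CK} we get $\int\tr(\tau^2(I+2U))\,d\nu\ls3n$. By the Cauchy--Schwarz inequality,
$$n^2=\Big(\int\tr\tau\,d\nu\Big)^2\ls\int\tr(\tau^2(I+2U))\,d\nu\int\tr(I+2U)^{-1}d\nu\ls3n\,\E\tr(I+2\nabla^2\psi(X))^{-1},$$
and the theorem follows.
\end{proof}

\section{The covariance matrix of the Wills measure}

For a convex body $K$ set $v_r(K)=(2\pi)^{-r/2}V_r(K)$ and $\cW(K)=\sum_{r=0}^nv_r(K)$. Up to a dilation, $\cW$ is the Wills functional. As observed by Hadwiger \cite{Ha}, Steiner's formula implies that
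\begin{equation}\label{eq:hadwiger}\int_{\R^n}e^{-\dist(x,K)^2/(2t)}dx=(2\pi)^{n/2}\sum_{r=0}^nv_r(K)\,t^{\frac{n-r}2}\qquad(t>0).\end{equation}
The Wills measure of $K$ is the log-concave probability measure with density $(2\pi)^{-n/2}\cW(K)^{-1}e^{-\dist(x,K)^2/2}$. It was used in \cite{LMNPT} to prove concentration of the sequence of intrinsic volumes.

We keep $2\ls j\ls n$ fixed, and we call $K$ {\it balanced} if $\sum_{r<j}v_r(K)=\sum_{r\gr j}v_r(K)$. By continuity, every convex body has a balanced dilate.

\begin{lemma}\label{lem:balanced}Let $K$ be balanced and write $v_r=v_r(K)$. Then,
$$\frac12\ls\frac{v_j}{v_{j-1}}\ls2,\qquad\cW(K)\ls2^{j+2}v_j,\qquad\sum_{r=0}^nrv_r\ls3j\,\cW(K).$$
Moreover, if $K'\subseteq K$ is a convex body with $\cW(K')\gr\frac34\cW(K)$, then $V_{j-1}(K')\gr\frac1{32}V_{j-1}(K)$.
\end{lemma}

\begin{proof}By \eqref{eq:AF} the ratios $v_r/v_{r-1}$ decrease. If $v_j/v_{j-1}<\frac12$ then $\sum_{r\gr j}v_r<v_{j-1}$, and if $v_j/v_{j-1}>2$ then $\sum_{r<j}v_r<v_j$. Neither is possible for a balanced body. Consequently, $v_r\ls2^{j-r}v_j$ for $r<j$, which gives the second claim. For $r\gr j$, \eqref{eq:AF} yields $rv_r\ls2jv_{r-1}$, which gives the third.

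For the last claim put $i=j-1$, $w_r=v_r/\cW(K)$ and $w_r'=v_r(K')/\cW(K)$. Then $w_r'\ls w_r$ and $\sum_r(w_r-w_r')\ls\frac14$. The sequence $(w'_r)$ is unimodal, so $w_r'\ls w_i'$ on at least one of the two sets $\{r\ls i\}$ and $\{r\gr i\}$. Let $T_h$ be the sum of the $w_r$ over those $r$ in this set for which $|r-i|\gr h$. We have $\frac12\ls T_0\ls1$. The tail sums of a log-concave sequence are log-concave, so
$$T_h\ls T_0(T_1/T_0)^h=T_0(1-w_i/T_0)^h\ls T_0e^{-hw_i}.$$
Choose $h=\lceil1/w_i\rceil\ls2/w_i$. Summing the $w_r'$ over the same set, we obtain $T_0-\frac14\ls hw_i'+T_0/e$. Thus, $hw_i'\gr\frac12(1-\frac1e)-\frac14>\frac1{16}$ and $w_i'\gr w_i/32$.
\end{proof}

We denote by $p_K(x)$ the point of $K$ which is nearest to $x$.

\begin{proposition}\label{prop:wills}Let $K$ be balanced, let $X$ be distributed according to its Wills measure, and let $A=\Cov(X)$. Then,
$$\Cov(p_K(X))\ls A-I,\qquad\tr(I-A^{-1})\ls14j,\qquad\det A\ls C^jV_j(K)^2.$$
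\end{proposition}

\begin{proof}Write the density of $X$ as $e^{-\psi}$. The function $\psi$ is convex and $\nabla\psi(x)=x-p_K(x)$ is $1$-Lipschitz. Hence $\nabla^2\psi=I-P$ almost everywhere, where $0\ls P(x)\ls I$. Integration by parts gives
$$\E\nabla\psi(X)=0,\qquad\E[X\otimes\nabla\psi(X)]=I,\qquad\E[\nabla\psi(X)\otimes\nabla\psi(X)]=I-\E P(X).$$
Therefore $\Cov(p_K(X))=A-I-\E P(X)\ls A-I$. In particular, $A\gr I$. Differentiating \eqref{eq:hadwiger} at $t=1$ and using Lemma~\ref{lem:balanced}, we also get
$$\E\tr P(X)=n-\E\dist(X,K)^2=\frac1{\cW(K)}\sum_{r=0}^nrv_r(K)\ls3j.$$

Next, for every matrix $0\ls P\ls I$ we have
$$\tr\big(I+2A^{1/2}(I-P)A^{1/2}\big)^{-1}\ls\tr(I+2A)^{-1}+\tr P.$$
Indeed, if $P$ is an orthogonal projection, then the difference of the two inverses lies between $0$ and $I$ and has rank at most $\tr P$. A general $P$ is a convex combination of orthogonal projections, and the left hand side is convex in $P$. Theorem~\ref{th:trace} now shows that the eigenvalues $\alpha_l\gr1$ of $A$ satisfy
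$$3j\gr\sum_{l=1}^n\Big(\frac13-\frac1{1+2\alpha_l}\Big)\gr\frac29\sum_{l=1}^n\Big(1-\frac1{\alpha_l}\Big).$$
This proves the second claim.

If $\alpha_l\ls2$ then $\log\alpha_l\ls2(1-1/\alpha_l)$, so the product of these eigenvalues is at most $e^{28j}$. The remaining eigenvectors span a subspace $E$ of dimension $d\ls28j$, and we may assume that $d\gr1$. Fix $z\in K$. Since $\dist(x,K)\ls\|x-z\|_2$, integration over $z+E^{\perp}$ shows that the log-concave density of $P_EX$ is at least $(2\pi)^{-d/2}/\cW(K)$ at the point $P_Ez$. By \eqref{eq:KL}, the product of the eigenvalues that exceed $2$ is at most $C^j\cW(K)^2$. Lemma~\ref{lem:balanced} completes the proof.
\end{proof}

\section{Two-sided estimates for the sections and for $V_j(K)$}

We can now describe both the function $f$ and the intrinsic volume $V_j(K)$ in terms of one matrix.

\begin{theorem}\label{th:structure}Let $K$ be a convex body in $\R^n$ and let $2\ls j\ls n$. There exists a positive semi-definite matrix $M$, with eigenvalues $\lambda_1\gr\cdots\gr\lambda_n$, such that the following hold with $\rho_l=(s^2+\lambda_l)^{1/2}$:
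\begin{enumerate}
\item[{\rm(i)}] $f(\xi)\approx N(\xi)/a(\xi)$ for all $\xi\neq0$, where $N$ is the norm $N(\xi)=s\,a(\xi)+\langle M\xi,\xi\rangle^{1/2}$.
\item[{\rm(ii)}] $\lambda_l+\cdots+\lambda_n\ls Cj\rho_l^2$ for all $1\ls l\ls n$.
\item[{\rm(iii)}] $(\rho_1\cdots\rho_j)^{1/j}\approx V_j(K)^{1/j}$.
\end{enumerate}
\end{theorem}

\begin{proof}Replacing $K$ by $tK$ multiplies $s$ and $f$ by $t$ and does not change $a$. So, we may assume that $K$ is balanced. Then $s\approx1$ by Lemma~\ref{lem:balanced}, and hence $\rho_l^2\approx1+\lambda_l$.

Let $X$ and $A$ be as in Proposition~\ref{prop:wills}, let $b=\E p_K(X)\in K$, and consider the convex body
$$K'=\{z\in K:\langle A^{-1}(z-b),z-b\rangle\ls56j\}.$$
Since $\tr(A^{-1}\Cov(p_K(X)))\ls14j$, Markov's inequality gives ${\mathbb P}(p_K(X)\in K')\gr\frac34$. If $p_K(x)\in K'$ then $\dist(x,K')=\dist(x,K)$, so \eqref{eq:hadwiger} implies that $\cW(K')\gr\frac34\cW(K)$. By Lemma~\ref{lem:balanced} we may apply Proposition~\ref{prop:hensley} to $K'$. This provides $M$ and proves (i).

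The matrix $M$ is the covariance of a probability measure on $K'$, so $\tr(A^{-1}M)\ls56j$. Since $A\gr I$, we have $(I+M)^{-1}\gr(A+M)^{-1}\gr A^{-1}-A^{-1}MA^{-1}$ and $A^{-2}\ls A^{-1}$. It follows that
\begin{equation}\label{eq:effective}\sum_{r=1}^n\frac{\lambda_r}{1+\lambda_r}=\tr\big(I-(I+M)^{-1}\big)\ls\tr(I-A^{-1})+\tr(A^{-1}M)\ls70j.\end{equation}
Thus, $\sum_{r\gr l}\lambda_r\ls70j(1+\lambda_l)$, which is (ii). One half of (iii) follows from
$$\prod_{l=1}^j(1+\lambda_l)\ls\det(A+M)\ls e^{\tr(A^{-1}M)}\det A\ls C^jV_j(K)^2.$$

For the other half, let $\beta=(1+\lambda_j)^{1/2}$ and let $\eta$ be a centered Gaussian vector with covariance matrix $\Sigma=(I+\beta^{-2}M)^{-1}\ls I$. The density of $g$ is everywhere at least $(\det\Sigma)^{1/2}$ times the density of $\eta$. So, Lemma~\ref{lem:busemann} and (i) give
\begin{equation}\label{eq:change}(\det\Sigma)^{1/2}\,\E\big[a(\eta)N(\eta)^{-j}\big]\ls(C/\sqrt j)^j\,V_j(K)^{-1}.\end{equation}
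We have $\E a(\eta)\ls\sqrt j$ and, by \eqref{eq:effective}, $\E\langle M\eta,\eta\rangle=\beta^2\sum_r\frac{\lambda_r}{\beta^2+\lambda_r}\ls70\beta^2j$. Hence $\E N(\eta)\ls C\beta\sqrt j$. Also $\Sigma\gr\frac12P_F$, where $F$ is spanned by the eigenvectors for $\lambda_j,\ldots,\lambda_n$, so Lemma~\ref{lem:a} shows that $\E a(\eta)\gr c/\sqrt j$. From H\"older's inequality and \eqref{eq:moments} we get
$$\E\big[a(\eta)N(\eta)^{-j}\big]\gr\frac{(\E a(\eta))^{j+1}}{(\E[a(\eta)N(\eta)])^j}\gr\frac{\E a(\eta)}{(C\,\E N(\eta))^j}\gr\Big(\frac c{\beta\sqrt j}\Big)^j.$$
Inserting this in \eqref{eq:change}, we see that
$$V_j(K)^2\ls C^j\beta^{2j}\det(I+\beta^{-2}M)=C^j\prod_{l\ls j}(\beta^2+\lambda_l)\prod_{l>j}\Big(1+\frac{\lambda_l}{\beta^2}\Big).$$
For $l\ls j$ we have $\beta^2+\lambda_l\ls2(1+\lambda_l)$. For $l>j$ we have $\beta^2\gr1+\lambda_l$, so the last product is at most $e^{70j}$ by \eqref{eq:effective}. This proves (iii).
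\end{proof}

In what follows we fix an orthonormal basis of eigenvectors of $M$, and write $F_l$ for the span of those that correspond to $\lambda_l,\ldots,\lambda_n$.

\section{The slicing inequality and the parameter $t(K)$}

The function $f$ refers to the largest section in a parallel family, while Theorem~\ref{th:slicing} requires a section through a prescribed point. At one step of the proof we shall use the following rough estimate.

\begin{lemma}\label{lem:rough}Let $T$ be a convex body in $\R^d$ and let $1\ls i\ls d-1$. There is an affine hyperplane $H$ which meets ${\rm int}(T)$ and satisfies $V_i(T\cap H)\gr c^iV_i(T)$.
\end{lemma}

\begin{proof}Let $w$ be the minimal width of $T$, attained in the direction $\xi\in S^{d-1}$. Then $T-T\supseteq wB_2^d$, so $T$ contains a segment of length $w$ in every direction. Let $\Gamma$ be an $i\times d$ Gaussian matrix, and set $Y=|\Gamma T|$ and $\delta=\|P_{\ker\Gamma}\xi\|_2$. The width of the fibre $T\cap\Gamma^{-1}(y)$ in the direction $\xi$ is a non-negative concave function of $y\in\Gamma T$. A segment parallel to $P_{\ker\Gamma}\xi$ shows that its maximum is at least $w\delta$, so its integral is at least $w\delta Y/(i+1)$. By \eqref{eq:crofton},
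\begin{equation}\label{eq:rough}\frac1w\int_{\R}V_i(T(\xi,t))\,dt\gr\frac{\E[\delta Y]}{(i+1)\,\E Y}\,V_i(T).\end{equation}
By Fubini's theorem, $Y$ is a seminorm in each row of $\Gamma$. Applying \eqref{eq:moments} to one row at a time, we get $\E Y^2\ls C^i(\E Y)^2$. The variable $\delta^{-2}$ has the law of $1+\chi_i^2/\chi_{d-i}^2$, with independent chi-square variables, so $\E\delta^{-1/2}\ls Ci^{1/4}$. Now H\"older's inequality
$$\E Y\ls(\E[\delta Y])^{1/5}(\E Y^2)^{2/5}(\E\delta^{-1/2})^{2/5}$$
gives $\E[\delta Y]\gr c^i\E Y$. The lemma follows, because the left hand side of \eqref{eq:rough} is an average over hyperplanes that meet ${\rm int}(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:slicing}$]We start with $k=1$. Let $f_*$ be the infimum of $V_j(K)/V_{j-1}(K\cap\xi^{\perp})$ over all $\xi\neq0$ for which $\xi^{\perp}$ meets ${\rm int}(K)$. We shall prove that
\begin{equation}\label{eq:fstar}f_*\ls\frac{Cj}{j-l}\,\rho_l\quad(1\ls l\ls j-1)\qquad\hbox{and}\qquad f_*\ls C^j\rho_j.\end{equation}

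First, observe that for every two-dimensional subspace $\Pi$,
\begin{equation}\label{eq:plane}f_*\ls e\sup\{f(\xi):\xi\in\Pi\setminus\{0\}\}.\end{equation}
Indeed, by \eqref{eq:crofton} the function
$$\xi\mapsto\int_{\R}t\,V_{j-1}(K(\xi,t))\,dt=V_{j-1}(K)\,\E_{\mathbb Q}\int_{\Delta(\xi)}t\,dt$$
is continuous and odd, so it vanishes at some unit vector $\xi\in\Pi$. For this $\xi$, the log-concave function $t\mapsto V_{j-1}(K(\xi,t))$ has barycenter $0$. Hence $\xi^{\perp}$ meets ${\rm int}(K)$, and \eqref{eq:1d} gives \eqref{eq:plane}.

Let $l\ls j-1$, and let $F$ be any subspace of codimension one in $F_l$. Its codimension in $\R^n$ is $l$. By Lemma~\ref{lem:a} and Theorem~\ref{th:structure}\,(ii),
$$\E a(P_Fg)\gr c(j-l)/\sqrt j\qquad\hbox{and}\qquad\E\langle MP_Fg,P_Fg\rangle\ls Cj\rho_l^2.$$
Since $s\ls\rho_l$, this gives $\E N(P_Fg)\ls B_l\,\E a(P_Fg)$ with $B_l=Cj\rho_l/(j-l)$. So, every such $F$ contains a vector $\xi$ with $a(\xi)=1$ and $N(\xi)\ls B_l$. Let $\xi_1\in F_l$ be one such vector. Choose a linear functional $x^*$ on $F_l$ with $|x^*|\ls a$ and $x^*(\xi_1)=1$, and then a second such vector $\xi_2\in\ker x^*$. If $\xi=t_1\xi_1+t_2\xi_2$, then $|t_1|=|x^*(\xi)|\ls a(\xi)$ and $|t_2|\ls a(\xi)+|t_1|\ls2a(\xi)$. Hence $N\ls3B_l\,a$ on the plane spanned by $\xi_1$ and $\xi_2$. The first part of \eqref{eq:fstar} follows from \eqref{eq:plane} and Theorem~\ref{th:structure}\,(i).

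Since $j-1\ls n-2$, we may apply Lemma~\ref{lem:rough} twice with $i=j-1$. We obtain an affine subspace $E$ of codimension two which meets ${\rm int}(K)$ and satisfies $V_{j-1}(K\cap E)\gr c^jV_{j-1}(K)$. Some hyperplane through the origin contains $E$. Therefore $f_*\ls C^js\ls C^j\rho_j$, and \eqref{eq:fstar} is proved.

We multiply the $j$ inequalities in \eqref{eq:fstar}. Since $j^{j-1}/(j-1)!\ls e^j$, Theorem~\ref{th:structure}\,(iii) gives $f_*\ls CV_j(K)^{1/j}$. Thus, there is $\xi$ such that $K\cap\xi^{\perp}$ is a convex body in $\xi^{\perp}$ and
$$V_j(K)^{\frac1j}\ls C_0^{\frac1{j-1}}\,V_{j-1}(K\cap\xi^{\perp})^{\frac1{j-1}},$$
where $C_0\gr1$ is an absolute constant. We repeat this $k$ times, lowering both $n$ and $j$ by one at each step. As $\sum_{r=j-k}^{j-1}\frac1r\ls\frac k{j-k}$, we arrive at some $H\in G_{n,n-k}$ with $V_j(K)^{\frac1j}\ls C_0^{\frac k{j-k}}V_{j-k}(K\cap H)^{\frac1{j-k}}$.
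\end{proof}

\begin{remark}\rm From $V_j(B_2^n)=\binom nj\omega_n/\omega_{n-j}$ we get $V_j(B_2^n)/V_{j-1}(B_2^{n-1})\approx\sqrt n/j\approx V_j(B_2^n)^{1/j}$. So, for $k=1$ the best constant in Theorem~\ref{th:slicing} lies between two absolute constants, for all $n$ and $j$. In particular, the best constant in \eqref{eq:BL} satisfies $A_n\approx1$.
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{th:t}$]Let $j=n-m$. As in \cite[Section~5]{BL}, the monotonicity of mixed volumes gives $W_m(K)\ls|K|/r(K)^m=\omega_n^{m/n}t(K)^m|K|^{j/n}$. Since $\omega_n^{m/n}\ls\omega_m$ and $\binom nj\ls(en/j)^j$, it follows from \eqref{eq:WV} that
$$V_j(K)^{\frac1j}\ls\frac{en}j\,t(K)^{\frac m{n-m}}|K|^{\frac1n}.$$
Also, $\binom{n-k}m\big/\binom nm=\prod_{r=0}^{k-1}\frac{j-r}{n-r}\ls(j/n)^k$. By \eqref{eq:WV} and Theorem~\ref{th:slicing},
$$\frac{W_m(K)}{\max_HW_m(K\cap H)}\ls\Big(\frac jn\Big)^k\frac{V_j(K)}{\max_HV_{j-k}(K\cap H)}\ls\Big(\frac{Cj}n\Big)^kV_j(K)^{\frac kj}\ls(eC)^k\,t(K)^{\frac{mk}{n-m}}|K|^{\frac kn}.$$

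For the optimality of the exponent, let $K_\varepsilon=B_2^{n-m}\times\varepsilon B_2^m$ with $0<\varepsilon<1$. Then $|K_\varepsilon|=\omega_{n-m}\omega_m\varepsilon^m$ and $r(K_\varepsilon)=\varepsilon$. So, $t(K_\varepsilon)\to\infty$ as $\varepsilon\to0$, while $t(K_\varepsilon)^{\frac{mk}{n-m}}|K_\varepsilon|^{\frac kn}$ does not depend on $\varepsilon$. The quantities $W_m(K_\varepsilon\cap H)$ are bounded above because $K_\varepsilon\subseteq\sqrt2B_2^n$. With a smaller exponent the right hand side of the inequality would therefore tend to $0$. The left hand side does not, since $V_{n-m}(K_\varepsilon)\gr\omega_{n-m}$.
\end{proof}

\section{Isomorphic Busemann--Petty problem for the intrinsic volumes}

We first compare two arbitrary convex bodies through their maximal parallel sections.

\begin{theorem}\label{th:BP-max}Let $2\ls j\ls n$ and let $K$ and $D$ be convex bodies in $\R^n$ such that
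$$\max_tV_{j-1}(K(\xi,t))\ls\max_tV_{j-1}(D(\xi,t))$$
for all $\xi\in S^{n-1}$. Then, $V_j(K)^{\frac{j-1}j}\ls C_1V_j(D)^{\frac{j-1}j}$, where $C_1\gr1$ is an absolute constant.
\end{theorem}

\begin{proof}Set $\Lambda=V_j(K)/V_j(D)$. The assumption says that $f_K\gr\Lambda f_D$. By Theorem~\ref{th:structure}\,(i) and \eqref{eq:moments}, every centered Gaussian vector $\eta$ which is not identically zero satisfies
\begin{equation}\label{eq:geometric}\exp\big(\E\log f_K(\eta)\big)\approx\frac{\E N_K(\eta)}{\E a_K(\eta)}\approx s_K+\frac{(\E\langle M_K\eta,\eta\rangle)^{1/2}}{\E a_K(\eta)},\end{equation}
and the same is true for $D$.

Fix $1\ls l\ls j$ and let $F=F_l(K)$. Since $\dim F=n-l+1$, there is a unit vector $\theta\in F$ in the span of the first $l$ eigenvectors of $M_D$. Then $\langle M_K\theta,\theta\rangle\ls\lambda_l(K)$ and $\langle M_D\theta,\theta\rangle\gr\lambda_l(D)$. Let
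$$\eta=P_Fg+\sqrt j\,g_0\,\theta,$$
where $g_0$ is a standard Gaussian variable independent of $g$. Lemma~\ref{lem:a} and Theorem~\ref{th:structure}\,(ii) give
\begin{align*}
\E a_K(\eta)&\gr c(j-l+1)/\sqrt j,&\E\langle M_K\eta,\eta\rangle&\ls Cj\rho_l(K)^2,\\
\E a_D(\eta)&\ls2\sqrt j,&\E\langle M_D\eta,\eta\rangle&\gr j\lambda_l(D).
\end{align*}
We insert these bounds in \eqref{eq:geometric} and use $f_K\gr\Lambda f_D$ to obtain
$$\Lambda\,\rho_l(D)\ls\frac{Cj}{j-l+1}\,\rho_l(K).$$
Now we take the geometric mean over $l=1,\ldots,j$. By Theorem~\ref{th:structure}\,(iii) and the bound $j^j/j!\ls e^j$, we get $\Lambda V_j(D)^{1/j}\ls CV_j(K)^{1/j}$. This means that $\Lambda^{\frac{j-1}j}\ls C$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:BP}$]For $j-k\ls r\ls j$ define
$$b_r=\sup_{H\in G_{n,n-j+r}}\left(\frac{V_r(K\cap H)}{V_r(D\cap H)}\right)^{1/r}.$$
By assumption, $b_{j-k}\ls1$. Let $r>j-k$ and $H\in G_{n,n-j+r}$. The body $K\cap H$ is centrally symmetric, so the concavity of $V_{r-1}^{1/(r-1)}$ shows that in each family of parallel hyperplanes of $H$ the central section has the largest $V_{r-1}$. Therefore, Theorem~\ref{th:BP-max} applies in $H$, with index $r$, to the bodies $K\cap H$ and $b_{r-1}(D\cap H)$. It gives $b_r\ls C_1^{1/(r-1)}b_{r-1}$. Hence $b_j\ls C_1^{k/(j-k)}$, which is the first assertion.

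Finally, let $K$ be centered and $n\gr3$. Stephen and Yaskin \cite[Theorem~1]{SY} proved that
$$\max_tV_{n-2}(K(\xi,t))\ls\Big(\frac{n+1}{n-1}\Big)^{n-2}V_{n-2}(K\cap\xi^{\perp})\ls e^2\,V_{n-2}(K\cap\xi^{\perp})$$
for all $\xi\in S^{n-1}$. So, Theorem~\ref{th:BP-max} applies with $j=n-1$ to $K$ and $e^{2/(n-2)}D$. We conclude that $S(K)\ls(e^2C_1)^{\frac{n-1}{n-2}}S(D)\ls e^4C_1^2\,S(D)$.
\end{proof}

\footnotesize
\medskip

\noindent{\bf Keywords:} Surface area, intrinsic volumes, slicing inequality, Busemann--Petty problem, Wills functional.

\smallskip

\noindent{\bf MSC:} Primary 52A20; Secondary 52A23, 52A39, 52A40.

\end{document}
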